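\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,tikz}
\usepackage[allcolors=blue,colorlinks]{hyperref}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Sk}{\mathcal S_{2,\infty}}
\newcommand{\MM}{(S^1\times S^2)\ \#\ (S^1\times S^2)}
\newcommand{\plainend}{%
 \fill[gray!50] (-1.1,0) circle (.25);
 \draw[thick] (-.7,.12) -- (0,.12);
 \draw[thick,blue] (-.7,.12) arc (90:270:.12) -- (0,-.12);}
\newcommand{\twistedend}{%
 \fill[gray!50] (-1.1,0) circle (.25);
 \draw[thick] (-.7,.12) to[out=0,in=90] (-.5,-.12)
   to[out=270,in=0] (-1.1,-.6) to[out=180,in=270] (-1.65,0)
   to[out=90,in=180] (-1.1,.6) to[out=0,in=180] (0,.12);
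 \draw[white,line width=4pt] (-.6,-.12) -- (-.4,-.12);
 \draw[thick,blue] (-.7,.12) arc (90:270:.12) -- (0,-.12);}

\title[The skein module of $\MM$]{A short computation of the Kauffman bracket skein module of $\MM$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bakshi, Kim, Shi, and Wang found a presentation of the Kauffman bracket skein module of $\MM$ over $\mathbb Z[A^{\pm1}]$, and deduced that this module is not the direct sum of a free module and a torsion module. We give short proofs of both theorems. Shortening an argument of Liang, Shi, and Wang, we obtain the presentation by smoothing one crossing and inspecting four curves. The second theorem follows from one explicit linear functional, which also determines the skein module modulo torsion. We recover the two known families of torsion elements as well.
\end{abstract}

\maketitle
\tableofcontents

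\section{Introduction}

The Kauffman bracket skein module, due to Przytycki \cite{Prz1} and Turaev \cite{Tur}, extends the bracket polynomial to links in any oriented $3$-manifold. For closed manifolds it has finite dimension over $\mathbb Q(A)$ \cite{GJS}, but over $\mathbb Z[A^{\pm1}]$ it can be much larger. Hoste and Przytycki \cite{HP2} showed that for $S^1\times S^2$ it is the sum of a free module of rank one and infinitely many cyclic torsion modules. This paper concerns the next example, $M=\MM$.

Bakshi, Kim, Shi, and Wang \cite{BKSW} presented the skein module of $M$ as the quotient of $\mathbb Z[A^{\pm1}][a_1,a_2,a_3]$ by two families of four-term relations in Chebyshev polynomials (Theorem \ref{main} below). Following Bullock and Lo Faro \cite{BL}, they obtain each relation by closing an arc $c_{m,n}$ in a pair of pants in two ways, which are mirror images of each other. We keep this starting point. Most of their work lies in evaluating the closures. They separate three cases according to the signs of $m$ and $n$, derive six diagrammatic recursions, and solve these in an appendix by means of auxiliary sequences.

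The shortest earlier proof that we know is contained in the work of Liang, Shi, and Wang on Seifert manifolds \cite[Section 3]{LSW}, whose presentation specialises to that of $M$ when all three surgery coefficients are zero. They draw the two closures in a surgery diagram and find a three-term recurrence. They iterate it to get four reduction formulas, and then substitute and regroup, again by cases. The recurrence and its initial values (our Lemmas \ref{recurrence} and \ref{four}) and the resulting formula \eqref{K} all appear there. Our saving over \cite{LSW} consists in removing steps, not in a new skein identity. We check the formula on one unit square of $\mathbb Z^2$, where nothing needs to be expanded, and this proves it everywhere. The surgery diagrams, the reduction formulas, the regrouping, and the cases all disappear. We also do not need the basis theorem for relative skein modules.

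The second theorem of \cite{BKSW} says that the skein module of $M$ is not the direct sum of a free and a torsion module. Its proof there uses the computation of \cite{HP2}, the connected sum theorem of \cite{Prz3}, and four lemmas about a hypothetical splitting. Our argument is different and uses none of these. We write down a linear map to $\mathbb Q(A)$ whose kernel is the torsion submodule and whose image is visibly not free. The only results of skein theory that we assume for either theorem are the standard Theorems \ref{basis} and \ref{slide}.

Section \ref{sec:basic} fixes conventions and states these two results. We prove the presentation in Section \ref{sec:main} and the failure of splitting in Section \ref{sec:split}. Section \ref{sec:torsion} treats the torsion elements of \cite{BKSW}, and Section \ref{sec:future} mentions two remaining problems.

\section{Definitions and standard properties}\label{sec:basic}

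Throughout, $R=\mathbb Z[A^{\pm1}]$, $I=[0,1]$, and $\{k\}=A^k-A^{-k}$.

\begin{definition}
The \textbf{Kauffman bracket skein module} $\Sk(N)$ of an oriented $3$-manifold $N$ is the $R$-module generated by the isotopy classes of framed links in $N$, the empty link $\varnothing$ included, subject to
\[
L_+=AL_0+A^{-1}L_\infty,\qquad L\sqcup\bigcirc=(-A^2-A^{-2})L .
\]
Here $\bigcirc$ is the trivial framed knot, and $L_0$ and $L_\infty$ are the smoothings of a crossing of $L_+$ in which one turns left and right, respectively, from the overpass onto the underpass.
\end{definition}

We regard framed links as unions of annuli and give diagrams the blackboard framing. A positive kink contributes a factor $-A^3$, and a negative kink a factor $-A^{-3}$.

\begin{theorem}[\cite{Prz2,BP}]\label{basis}
Let $\Sigma$ be a pair of pants, and let $a_1,a_2,a_3$ be curves parallel to its boundary components $\partial_1,\partial_2,\partial_3$. With the product given by stacking, $\Sk(\Sigma\times I)$ is the polynomial ring $R[a_1,a_2,a_3]$.
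\end{theorem}

Let $H$ be a compact oriented $3$-manifold and $\gamma\subset\partial H$ a simple closed curve. Cut $\gamma$ at two points into arcs $\gamma_+$ and $\gamma_-$, and thicken these to bands in $\partial H$. A \emph{tangle} $\alpha$ consists of a framed link in $H$ and a disjoint band joining the two cuts, such that $\alpha\cup\gamma_+$ and $\alpha\cup\gamma_-$ are framed links. Let $\mathcal J(\gamma)\subset\Sk(H)$ be the $R$-span of the elements
\[
\omega(\alpha)=\alpha\cup\gamma_+-\alpha\cup\gamma_- .
\]

\begin{theorem}[Handle sliding \cite{HP1,Prz2,BL}]\label{slide}
Let $N$ be obtained from $H$ by attaching $2$-handles along disjoint curves $\gamma_1,\dots,\gamma_r$, and then any number of $3$-handles. The inclusion $H\subset N$ induces an isomorphism
\[
\Sk(H)/\bigl(\mathcal J(\gamma_1)+\dots+\mathcal J(\gamma_r)\bigr)\cong\Sk(N).
\]
\end{theorem}

This is a general position statement. Links in $N$ can be pushed into $H$, and a generic isotopy crosses the cocores of the $2$-handles finitely often, each time trading one half of an attaching curve for the other.

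The Chebyshev polynomials $S_k$ are defined for all $k\in\mathbb Z$ by $S_{-1}=0$, $S_0=1$, and
\begin{equation}\label{cheb}
S_{k+1}(x)+S_{k-1}(x)=xS_k(x).
\end{equation}
They satisfy $S_{-k-1}=-S_{k-1}$, and $S_k$ is monic of degree $k$ for $k\ge0$.

\section{The skein module of \texorpdfstring{$\MM$}{the connected sum}}\label{sec:main}

Draw $\Sigma$ as a disc with two holes, with $\partial_1$ to the west, $\partial_3$ to the east, and $\partial_2$ as the outer boundary. Identify $\Sigma$ with the middle level of the handlebody $H_2=\Sigma\times I$. Let $c$ be the straight segment from $v\in\partial_1$ to $u\in\partial_3$, and let $d$ be a simple arc from $\partial_2$ to $\partial_3$ disjoint from $c$. The curves
\[
\beta=\partial(c\times I),\qquad \eta=\partial(d\times I)
\]
form a complete system of meridians of $H_2$. Attaching a $2$-handle along $\beta$ therefore gives $(S^1\times S^2)\ \#\ (S^1\times D^2)$, while attaching $2$-handles along both curves and then a $3$-handle gives $M$. By Theorem \ref{slide}, we have to find $\mathcal J_1=\mathcal J(\beta)$ and $\mathcal J_2=\mathcal J(\eta)$.

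\subsection{Arcs and their closures}

Cut $\beta$ at $u$ and $v$ into its upper half $\beta_+$ and its lower half $\beta_-$. For $m,n\in\mathbb Z$, let $c_{m,n}$ be the image of $c$ under $m$ right Dehn twists along $a_1$ and $n$ right Dehn twists along $a_3$. Define elements of $R[a_1,a_2,a_3]$ by
\[
K(m,n)=c_{m,n}\cup\beta_+,\qquad C(m,n)=\omega(c_{m,n}).
\]

\begin{lemma}\label{span}
The elements $C(m,n)a_2^q$, with $m,n\in\mathbb Z$ and $q\ge0$, span $\mathcal J_1$. Moreover,
\[
C(m,n)=K(m,n)-K(m,n)\big|_{A\mapsto A^{-1}} .
\]
\end{lemma}

\begin{proof}
By the skein relations, it is enough to apply $\omega$ to diagrams with no crossings and no trivial circles. Such a diagram contains one simple arc from $v$ to $u$. A simple arc from $\partial_1$ to $\partial_3$ is unique up to isotopy if its ends may slide along the boundary \cite[Section 2.2]{FM}, so with its ends fixed it is some $c_{m,n}$. Cutting along the arc leaves an annulus, so the other components are copies of $a_2$. They can be drawn next to $\partial_2$, away from $\beta$, and hence they factor out of $\omega$.

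Reflection of $H_2$ in its middle level fixes $c_{m,n}$ and exchanges $\beta_+$ with $\beta_-$. It switches every crossing of a diagram, so it acts on $R[a_1,a_2,a_3]$ by $A\mapsto A^{-1}$.
\end{proof}

\begin{lemma}\label{recurrence}
For all $m,n\in\mathbb Z$,
\begin{align*}
a_1K(m,n)&=A^{-1}K(m+1,n)+AK(m-1,n),\\
a_3K(m,n)&=A^{-1}K(m,n+1)+AK(m,n-1).
\end{align*}
\end{lemma}

\begin{proof}
Place $a_1$ under $c_{m,n}$ so that they cross once. Smoothing this crossing twists the arc to the left or to the right, and gives $Ac_{m-1,n}+A^{-1}c_{m+1,n}$. Now close with $\beta_+$. Since $a_1$ lies under $\beta_+$ as well, the unsmoothed tangle closes to the product of $K(m,n)$ and $a_1$. The same argument applies to $a_3$.
\end{proof}

\begin{lemma}\label{four}
We have
\[
K(0,0)=-A^2-A^{-2},\quad K(1,0)=-A^3a_1,\quad K(0,-1)=-A^{-3}a_3,\quad K(1,-1)=a_2 .
\]
\end{lemma}

\begin{proof}
To draw $\alpha\cup\beta_+$, push $\beta_+$ slightly south. It becomes a strand parallel to $c$, passing over $\alpha$ and joined to it by a U-turn at each end. This strand has the blackboard framing. Indeed, any discrepancy is independent of $\alpha$, and there is none for $\alpha=c$, since $c\cup\beta_+$ is the trivial framed knot bounding $c\times[\frac12,1]$.

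Figure \ref{fig} shows the four diagrams. Taking $m=1$ makes the curve enclose the western hole and adds a positive kink. Taking $n=-1$ makes it enclose the eastern hole and adds a negative kink. A simple curve enclosing both holes is $a_2$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\begin{scope}
 \plainend
 \begin{scope}[xscale=-1]\plainend\end{scope}
 \node at (0,-1.1) {$K(0,0)$};
\end{scope}
\begin{scope}[xshift=4cm]
 \twistedend
 \begin{scope}[xscale=-1]\plainend\end{scope}
 \node at (0,-1.1) {$K(1,0)$};
\end{scope}
\begin{scope}[xshift=7.8cm]
 \plainend
 \begin{scope}[xscale=-1]\twistedend\end{scope}
 \node at (0,-1.1) {$K(0,-1)$};
\end{scope}
\begin{scope}[xshift=12.1cm]
 \twistedend
 \begin{scope}[xscale=-1]\twistedend\end{scope}
 \node at (0,-1.1) {$K(1,-1)$};
\end{scope}
\end{tikzpicture}
\caption{The arcs $c_{m,n}$ (black) closed by $\beta_+$ (blue). The holes $\partial_1$ and $\partial_3$ are shaded, and $\partial_2$ is not drawn.}
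\label{fig}
\end{figure}

\subsection{Generators of \texorpdfstring{$\mathcal J_1$ and $\mathcal J_2$}{J1 and J2}}

The following statement combines Theorems 3.14 and 3.17 and Corollary 3.16 of \cite{BKSW}.

\begin{theorem}\label{main}
For all $m,n\in\mathbb Z$ and $q\ge0$,
\begin{equation}\label{relation}
\begin{split}
C(m,n)S_q(a_2)={}&-\{m+n+2\}\,S_m(a_1)S_n(a_3)S_q(a_2)\\
&-\{m+n\}\,S_{m-1}(a_1)S_{n-1}(a_3)\bigl(S_{q+1}(a_2)+S_{q-1}(a_2)\bigr)\\
&-\{m+n-2\}\,S_{m-2}(a_1)S_{n-2}(a_3)S_q(a_2).
\end{split}
\end{equation}
These elements, with $m,q\ge0$ and $n\in\mathbb Z$, span $\mathcal J_1$ over $R$. Their images under the exchange $a_1\leftrightarrow a_2$ span $\mathcal J_2$. As $R$-modules,
\begin{align*}
\Sk\bigl((S^1\times S^2)\ \#\ (S^1\times D^2)\bigr)&\cong R[a_1,a_2,a_3]/\mathcal J_1,\\
\Sk\bigl(\MM\bigr)&\cong R[a_1,a_2,a_3]/(\mathcal J_1+\mathcal J_2).
\end{align*}
\end{theorem}

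\begin{proof}
We claim that for all $m,n\in\mathbb Z$,
\begin{equation}\label{K}
\begin{split}
-A^{-m-n}K(m,n)={}&A^2S_m(a_1)S_n(a_3)+a_2S_{m-1}(a_1)S_{n-1}(a_3)\\
&+A^{-2}S_{m-2}(a_1)S_{n-2}(a_3).
\end{split}
\end{equation}
By Lemma \ref{recurrence}, both sides satisfy the recurrence \eqref{cheb} in $m$ with $x=a_1$, and in $n$ with $x=a_3$. A solution of \eqref{cheb} on $\mathbb Z$ is determined by two consecutive values, so it suffices to compare the two sides on $\{0,1\}\times\{-1,0\}$. The polynomials $S_1,S_0,S_{-1},S_{-2},S_{-3}$ are $x,1,0,-1,-x$. At $(0,0)$, $(1,0)$, $(0,-1)$, and $(1,-1)$, the right side is therefore
\[
A^2+A^{-2},\qquad A^2a_1,\qquad A^{-2}a_3,\qquad -a_2 .
\]
By Lemma \ref{four}, so is the left side. This proves \eqref{K}.

Put $F(m,n)=\{m+n\}S_{m-1}(a_1)S_{n-1}(a_3)$. By Lemma \ref{span} and \eqref{K},
\begin{equation}\label{C}
-C(m,n)=F(m+1,n+1)+a_2F(m,n)+F(m-1,n-1).
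\end{equation}
Multiplying by $S_q(a_2)$ gives \eqref{relation}. These elements span $\mathcal J_1$, because the $S_q(a_2)$ with $q\ge0$ form a basis of $R[a_2]$. Since $F(-m,-n)=-F(m,n)$, we have $C(-m,-n)=-C(m,n)$, and so $m\ge0$ suffices.

Finally, there is an orientation preserving homeomorphism of $\Sigma$ that exchanges $\partial_1$ with $\partial_2$ and takes $c$ to $d$. It takes $\mathcal J_1$ to $\mathcal J_2$. Theorems \ref{basis} and \ref{slide} now give the two isomorphisms.
\end{proof}

\section{The torsion-free quotient and March\'e's conjecture}\label{sec:split}

A conjecture of March\'e, recorded in \cite{DW}, predicted in particular that the skein module of a closed oriented $3$-manifold is the direct sum of a free module and a torsion module. Bakshi \cite{Bak} disproved it using Mroczkowski's computation for $\mathbb RP^3\ \#\ \mathbb RP^3$ \cite{Mro}. Theorem 4.3 of \cite{BKSW} shows that $M$ is a counterexample too. We prove this in a more precise form.

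The products $S_i(a_1)S_j(a_2)S_k(a_3)$ with $i,j,k\ge0$ form a basis of $R[a_1,a_2,a_3]$. Define an $R$-linear map $\varphi\colon R[a_1,a_2,a_3]\to\mathbb Q(A)$ on this basis by
\[
\varphi\bigl(S_i(a_1)S_j(a_2)S_k(a_3)\bigr)=
\begin{cases}
(-1)^j\{2\}/\{2j+2\}&\text{if } i=j=k,\\
0&\text{otherwise.}
\end{cases}
\]
This is the Yang--Mills measure of \cite{BFK} for a pair of pants, and the ratios of its nonzero values occur in \cite[Lemma 4.7]{BKSW}. We use only the definition just given.

\begin{theorem}\label{nosplit}
The map $\varphi$ induces an isomorphism
\[
\Sk(M)/\mathrm{torsion}\ \cong\ \sum_{j\ge1}R\,\frac{\{2\}}{\{2j\}}\ \subset\ \mathbb Q(A),
\]
and this module is not free. Hence $\Sk(M)$ is not the direct sum of a free module and a torsion module.
\end{theorem}

The proof rests on two lemmas.

\begin{lemma}\label{kills}
The map $\varphi$ vanishes on $\mathcal J_1+\mathcal J_2$.
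\end{lemma}

\begin{proof}
Let $h(m,j)=\delta_{m,j}-\delta_{m,-j}$, where $\delta$ is the Kronecker symbol. For $m,n\in\mathbb Z$ and $j\ge0$,
\[
\varphi\bigl(F(m,n)S_{j-1}(a_2)\bigr)=(-1)^{j-1}\{2\}\,\delta_{m,n}\,h(m,j).
\]
Indeed, the left side vanishes unless $|m|=|n|=j>0$. The factor $\{m+n\}$ in $F$ is then zero if $m=-n$, and equals $\pm\{2j\}$ if $m=n=\pm j$. For $j\ge1$, formula \eqref{C} now shows that $\varphi\bigl(C(m,n)S_{j-1}(a_2)\bigr)$ is a multiple of
\[
h(m+1,j)+h(m-1,j)-h(m,j+1)-h(m,j-1).
\]
This is zero, since $h$ is a function of $m-j$ plus a function of $m+j$. Thus $\varphi$ kills $\mathcal J_1$. Being symmetric in $a_1$ and $a_2$, it also kills $\mathcal J_2$.
\end{proof}

\begin{lemma}\label{rank}
The empty link spans $\Sk(M)\otimes_R\mathbb Q(A)$.
\end{lemma}

\begin{proof}
If $m,n,q\ge0$ and $(m,n)\ne(0,0)$, then \eqref{C} gives
\[
C(m,n)a_2^q=-\{m+n+2\}\,a_1^ma_2^qa_3^n+\text{terms of lower total degree}.
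\]
So over $\mathbb Q(A)$, every monomial involving $a_1$ or $a_3$ reduces to lower degree modulo $\mathcal J_1$. By symmetry, every positive power of $a_2$ does so modulo $\mathcal J_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nosplit}]
Since $\varphi(\varnothing)=1$, the two lemmas show that $\varphi$ induces an isomorphism $\Sk(M)\otimes_R\mathbb Q(A)\cong\mathbb Q(A)$. Its kernel on $\Sk(M)$ is therefore the torsion submodule. Its image is the stated sum by definition.

A free $R$-submodule of $\mathbb Q(A)$ is cyclic, so the poles of all its elements lie in one finite set. But $\{2\}/\{2j\}$ has a pole at $A=e^{\pi i/(2j)}$ for every $j\ge2$, so the image is not free. In a splitting of $\Sk(M)$ into free and torsion parts, the free part would be isomorphic to this image.
\end{proof}

The conclusion passes to further connected sums. For this corollary alone we use Przytycki's theorem \cite{Prz3}: for compact connected oriented $N$ and $N'$, disjoint union of links gives a map $\Sk(N)\otimes_R\Sk(N')\to\Sk(N\ \#\ N')$ that becomes an isomorphism over $\mathbb Q(A)$.

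\begin{corollary}
Let $N$ be a compact connected oriented $3$-manifold whose skein module is not torsion. Then $\Sk(N\ \#\ M)$ is not the direct sum of a free module and a torsion module. In particular, this holds for the skein module of $\#_k(S^1\times S^2)$ for every $k\ge2$.
\end{corollary}

\begin{proof}
Any linear map $f\colon\Sk(M)\to R$ equals $f(\varnothing)\varphi$. The Laurent polynomial $f(\varnothing)$ must then vanish at all the poles above, so $f=0$. Hence any linear map $\Sk(N\ \#\ M)\to R$ kills all links $L\sqcup L'$ with $L\subset N$ and $L'\subset M$, and is zero by Przytycki's theorem. So $\Sk(N\ \#\ M)$ has no nonzero free summand. By the same theorem it is not torsion. For the last assertion, induct on $k$, starting from $N=S^3$ and $N=S^1\times S^2$, whose skein modules have rank one \cite{Prz2,HP2}.
\end{proof}

\section{Two families of torsion elements}\label{sec:torsion}

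We now recover the torsion elements of \cite[Section 5]{BKSW}, the first family of which comes from \cite{HP2}. Set $e'_i=0$ for $i\le0$ and $e'_i=S_i(a_1)+e'_{i-2}$ for $i\ge1$. For $m,q\ge0$ and $n\in\mathbb Z$, set
\[
\tau_{m,n,q}=-C(m,n)S_q(a_2)/\{1\}\in R[a_1,a_2,a_3].
\]
Since $C(0,0)=C(1,-1)=0$, these two pairs $(m,n)$ have to be excluded, both here and in \cite[Theorem 5.5]{BKSW}.

\begin{proposition}
The following hold in $\Sk(M)$.
\begin{enumerate}
\item For $i\ge1$, the element $e'_i$ is nonzero and is killed by $1-A^{2i+4}$.
\item For $(m,n)\ne(0,0),(1,-1)$, the element $\tau_{m,n,q}$ is killed by $1-A^2$, but by neither $1+A$ nor $1-A$.
\end{enumerate}
\end{proposition}

\begin{proof}
All the relations are divisible by $\{1\}$. Hence a polynomial that is nonzero at $A=1$ or at $A=-1$ is nonzero in $\Sk(M)$. In particular $e'_i\ne0$. Since $\{i+2\}+\{i-2\}=(A^2+A^{-2})\{i\}$, we have
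\[
-C(i,0)=\{i+2\}e'_i-(A^2+A^{-2})\{i\}e'_{i-2}+\{i-2\}e'_{i-4}\qquad(i\ge1).
\]
So $\{i+2\}e'_i=0$ by induction, which proves (1).

Clearly $\{1\}$ kills $\tau_{m,n,q}$. At $A=\pm1$, the polynomial $(1\pm A)\tau_{m,n,q}$ is, up to sign, $2S_q(a_2)$ times
\[
(m+n+2)S_m(a_1)S_n(a_3)+(m+n)a_2S_{m-1}(a_1)S_{n-1}(a_3)+(m+n-2)S_{m-2}(a_1)S_{n-2}(a_3).
\]
As $S_k(2)=k+1$, setting $a_1=a_3=2$ turns this expression into $(m+n)(mna_2+2mn+6)$, which is nonzero if $m+n\ne0$. If $n=-m$, the expression is $2S_{m-2}(a_1)S_m(a_3)-2S_m(a_1)S_{m-2}(a_3)$, which is nonzero for $m\ge2$.
\end{proof}

\section{Further directions}\label{sec:future}

Theorem \ref{nosplit} identifies the torsion submodule of $\Sk(M)$ as the kernel of $\varphi$, but does not decide whether it is a direct sum of cyclic modules. It would also be useful to have a closed presentation for $\#_k(S^1\times S^2)$ with $k\ge3$. The relations there still equate a closure with its mirror image, as in Lemma \ref{span}. However, the arcs no longer differ only by boundary twists, so Lemma \ref{recurrence} does not reduce them to finitely many.

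\end{document}
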